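# Fluids with pressure-dependent viscosity in the whole space: weak solutions for all exponents 1 < r ≤ 2, up to the ellipticity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulíček, Majdoub and Málek solved the three-dimensional Cauchy problem for fluids with pressure- and shear-dependent viscosity when $9/5<r<2$ and $\gamma_0<C_1/(C_1+C_2)$. We construct weak solutions for every $L^2$ datum and every $r\in(1,2]$, under a weaker condition on $\gamma_0$. For stresses $\nu(p,|D|^2)D$ the condition is $\gamma_0<\sqrt{6C_1C_2}/(C_1+C_2)$. The solutions belong to the energy class if $r\ne6/5$ and satisfy the energy inequality if $r>6/5$.

## 1. Results

Fix any $T<\infty$ and put $Q=(0,T)\times\mathbb R^d$. We study
$$\partial_tv+\operatorname{div}(v\otimes v)+\nabla p=\operatorname{div}S(p,Dv),\qquad \operatorname{div}v=0,\qquad v(0)=v_0\in L^2_\sigma. \tag{1.1}$$
Here $Dv$ is the symmetric gradient, and the subscript $\sigma$ means divergence-free.

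Let $\mathbb S$ be the symmetric matrices and $\mathbb S_0$ the trace-free ones. Put $\langle D\rangle=(1+|D|^2)^{1/2}$ and $\phi(D)=\langle D\rangle^{r-2}|D|^2$. We assume $1<r\le2$, $S\in C^1(\mathbb R\times\mathbb S_0;\mathbb S)$, $S(p,0)=0$, and
$$(\partial_DS\,B):B\ge C_1\langle D\rangle^{r-2}|B|^2,\qquad |\partial_DS\,B|\le C_2\langle D\rangle^{r-2}|B|,\tag{A1}$$
$$|\partial_pS|\le\gamma_0\langle D\rangle^{(r-2)/2}.\tag{A2}$$
These are the hypotheses of [1], in the form in which they are used there (see [1, Lemma 2.1]).

Let $\mathcal R=\Delta^{-1}\operatorname{div}\operatorname{div}$, defined on $L^1+L^2$ as a Fourier multiplier. A *weak solution* is a pair $(v,p)$ such that:

- $v\in C_w([0,T];L^2_\sigma)$ and $v(0)=v_0$;
- $\nabla v,\,p\in L^1_{loc}(Q)$ and $S(p,Dv)\in L^2(Q)$;
- (1.1) holds in $\mathcal D'(Q)$, and $p=\mathcal R(S(p,Dv)-v\otimes v)$ for a.e. $t$.

The last identity normalizes the pressure at infinity.

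### Previous results

Bulíček, Majdoub and Málek [1], building on the periodic theory of [2], proved existence for
$$d=3,\qquad \tfrac95<r<2,\qquad \gamma_0<\frac{C_1}{C_1+C_2}.$$
To my knowledge this is still the best result for the Cauchy problem.

In bounded domains with Navier slip, Bulíček and Žabenský [4], improving [3], reached $2d/(d+2)<r\le2$. This is also the lower limit of the compactness theory for pressure-independent stresses [5]. The smallness condition in these works is the one above, reduced by a factor depending on the domain.

For $r\le 2d/(d+2)$, I know of no existence theorem for weak solutions with pressure dependence. Without pressure dependence and on the torus, Burczak, Modena and Székelyhidi [6] constructed solutions for every $L^2$ datum, attained weakly in $L^2$. See [7] for data with an integrable gradient.

### New results

Set $\kappa=\sqrt{1-1/d}$ if $S$ takes values in $\mathbb S_0$, and $\kappa=1$ otherwise. Set
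$$\Gamma=\frac{2\sqrt{C_1C_2}}{C_1+C_2}\ \text{ if $\partial_DS$ is self-adjoint on }\mathbb S_0,\qquad \Gamma=\frac{C_1}{C_2}\ \text{ otherwise},\qquad \gamma_*=\frac\Gamma\kappa .$$
In every case $\gamma_*>C_1/(C_1+C_2)$. For $S=\nu(p,|D|^2)D$ and $d=3$, the gain is the factor $\sqrt{6C_2/C_1}$.

**Theorem 1.** *Let $d\ge2$, $\frac{2d}{d+2}<r\le2$ and $\gamma_0<\gamma_*$. For every $v_0\in L^2_\sigma$ there is a weak solution with $\phi(\nabla v)\in L^1(Q)$ and $p=p_1+p_2$, where*
$$p_1\in L^a(Q)\ \text{ for }1<a\le a_0:=\tfrac{r(d+2)}{2d},\qquad p_2\in L^2(Q)\cap L^{r'}(Q).$$
*For all $t\in[0,T]$ it satisfies*
$$\tfrac12\|v(t)\|_2^2+\int_0^t\!\!\int S(p,Dv):Dv\le\tfrac12\|v_0\|_2^2 .$$

**Theorem 2.** *Let $d=3$, $1<r\le\frac65$ and $\gamma_0<\gamma_*$. Put $s=r$ if $r<\frac65$. If $r=\frac65$, let $s\in(1,\frac65)$ be arbitrary. For every $v_0\in L^2_\sigma$ there is a weak solution with $v\in C([0,T];L^2)$, $p\in C((0,T];L^1_{loc})$ and*
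$$\sup_t\|v(t)\|_2^2+\int_Q\min(|\nabla v|^2,|\nabla v|^s)\le C\|v_0\|_2^2,\tag{1.2}$$
*where $C$ is independent of $v_0$ and $T$.*

The constant $\gamma_*$ marks a possible change of type of the equations, a phenomenon first studied by Renardy [8]. Write $\dot S=\partial_DS\,B+\partial_pS\,\pi$. Call $S$ *elliptic* if, at every point, $\dot S:B>0$ for all $(\pi,B)\neq0$ satisfying
$$B=a\otimes n+n\otimes a,\qquad |n|=1,\qquad a\perp n,\qquad \pi=n\cdot\dot Sn .$$
This says that the linearized viscous term damps plane waves.

**Proposition 3.** *If $\gamma_0<\gamma_*$, then $S$ is elliptic. Conversely, let $C_1<(r-1)C_2$ and*
$$\gamma_0>\sqrt{\tfrac d{d-1}}\;\frac{2\sqrt{C_1C_2}}{C_1+C_2}.$$
*Then some smooth trace-free $S$ with self-adjoint $\partial_DS$ satisfies (A1)–(A2) and is not elliptic. For this $S$, the linearization of (1.1) at a Couette flow contains the backward heat equation.*

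Theorem 1 contains the theorem of [1]. It reaches the exponents of [4] in the whole space and improves the smallness condition of both papers. Theorem 2 goes below those exponents. It appears to be new even for pressure-independent stresses.

There are three limitations. Theorem 2 does not assert the energy inequality. At the single exponent $r=6/5$ it misses the energy class by an arbitrarily small loss of integrability. Proposition 3 proves optimality among trace-free stresses with self-adjoint $\partial_DS$, but not within the subclass $\nu(p,|D|^2)D$.

We use standard Calderón–Zygmund theory, $L^s$ estimates for the heat equation, the Aubin–Lions lemma, Korn's inequality and Young measures. The symbols $\|\cdot\|_a$ and $(\cdot,\cdot)$ refer to $\mathbb R^d$. The mollifier $\eta_\ell$ is nonnegative, radial and supported in $B_\ell$. In Sections 2–6 we assume $\gamma_0<\gamma_*$.

## 2. Coercivity and a regularized problem

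The function $S$ is globally Lipschitz. Integrating (A1) along rays gives
$$S:D\ge C_1\phi(D),\qquad |S|\le C\langle D\rangle^{r-2}|D|,\qquad |S|^2+|S|^{r'}\le C\phi(D).\tag{2.1}$$
For $u\in H^1_\sigma$ we have $\nabla u=2\nabla\Delta^{-1}\operatorname{div}Du$. Splitting $Du$ at height one gives
$$\int\phi(\nabla u)\le C\int\phi(Du).\tag{2.2}$$
Since $\phi$ is comparable to the convex function $\langle D\rangle^r-1$, bounds on these integrals pass to weak limits.

Put $\Theta(D,\tilde D)=(1+|D|+|\tilde D|)^{r-2}|D-\tilde D|^2$. On a bounded set, Hölder's inequality gives
$$\int|D-\tilde D|^r\le\Big(\int\Theta(D,\tilde D)\Big)^{r/2}\Big(\int(1+|D|+|\tilde D|)^r\Big)^{1-r/2}.\tag{2.3}$$
Finally, $\|\mathcal RG\|_2\le\|G\|_2$. For trace-free $G$ the constant improves to $|n\otimes n-I/d|=\sqrt{1-1/d}$.

The following inequality is the source of the constant $\gamma_*$.

**Lemma 4.** *There are $m,c>0$ and $0<\theta<\kappa^{-2}$ such that, for $S=S(p,D)$ and $\tilde S=S(\tilde p,\tilde D)$,*
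$$|S-\tilde S|^2+c\,\Theta(D,\tilde D)\le2m\,(S-\tilde S):(D-\tilde D)+\theta|p-\tilde p|^2.\tag{2.4}$$

*Proof.* At a given point write $\omega=\langle D\rangle^{r-2}\le1$, $\partial_DS=\omega A$ and $\partial_pS=\omega^{1/2}b$. Then $|b|\le\gamma_0$. Take $m=(C_1+C_2)/2$ in the self-adjoint case and $m=C_2^2/C_1$ otherwise. Then
$$|AX-mX|\le m\sqrt{1-\Gamma^2}\,|X|.$$
In the first case this follows from the spectral theorem. In the second it follows from $|AX-mX|^2\le(C_2^2-2mC_1+m^2)|X|^2$.

Choose $\gamma_0^2/\Gamma^2<\theta<\kappa^{-2}$ and put $c=m^2(\Gamma^2-\gamma_0^2/\theta)$. Given $(\pi,B)$, let $X=\omega^{1/2}B$ and $Y=AX+b\pi$. By Cauchy–Schwarz,
$$|Y-mX|^2\le(1-\Gamma^2+\gamma_0^2/\theta)(m^2|X|^2+\theta\pi^2)\le(m^2-c)|X|^2+\theta\pi^2.$$
Since $\dot S=\omega^{1/2}Y$, we obtain
$$|\dot S|^2+c\,\omega|B|^2\le2m\,\dot S:B+\theta\pi^2.\tag{2.5}$$
Integrate along the segment from $(\tilde p,\tilde D)$ to $(p,D)$ and use Jensen's inequality. ∎

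Let $u\in H^1_\sigma$ and $F\in L^2(\mathbb R^d;\mathbb S)$. Since $\kappa\gamma_0<1$, the contraction argument of [1, 2] gives a unique $p\in L^2$ with
$$p=\mathcal R(S(p,Du)-F).\tag{2.6}$$
This $p$ is a Lipschitz function of $(Du,F)\in L^2$. For two such triples $(u,F,p)$ and $(\tilde u,\tilde F,\tilde p)$, set
$$\mathcal E=\int\Theta(Du,D\tilde u)+\|S-\tilde S\|_2^2+\|p-\tilde p\|_2^2.$$
We have $\|p-\tilde p\|_2\le\kappa\|S-\tilde S\|_2+\|F-\tilde F\|_2$ and $\theta\kappa^2<1$. Thus (2.4) gives, with a new $c>0$,
$$(S-\tilde S,Du-D\tilde u)\ge c\,\mathcal E-C\|F-\tilde F\|_2^2.$$
Consequently, two solutions in $L^\infty_tH^1\cap H^1_tL^2$ of (2.6) and
$$\partial_tu+\nabla p=\operatorname{div}(S(p,Du)-F),\qquad\operatorname{div}u=0\tag{2.7}$$
satisfy
$$\frac d{dt}\|u-\tilde u\|_2^2+c\,\mathcal E\le\|u-\tilde u\|_2^2+C\|F-\tilde F\|_{H^1}^2.\tag{2.8}$$

**Lemma 5.** *Suppose that either*

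*(a) $F\in L^2(0,T;H^2)$ is given, or*

*(b) $F=\eta_\ell*\big((\eta_\ell*u)\otimes(\eta_\ell*u)\big)$.*

*For each $u_0\in H^1_\sigma$, (2.6)–(2.7) has a solution with $u(0)=u_0$, $u\in L^\infty_tH^1\cap H^1_tL^2$ and $p,S\in L^2_tH^1$. It satisfies*
$$\tfrac12\tfrac d{dt}\|u\|_2^2+(S,Du)=-(\operatorname{div}F,u),\tag{2.9}$$
*and the right side vanishes in case (b).*

*Proof.* Let $J_n$ be the Fourier projection onto $\{|\xi|\le n\}$ and $\mathbb P$ the Leray projection. Solve
$$\partial_tu_n=J_n\mathbb P\operatorname{div}(S_n-F_n),\qquad u_n(0)=J_nu_0,$$
where $S_n=S(p_n,Du_n)$ and $p_n$ is given by (2.6). This is a locally Lipschitz ODE in $J_nL^2_\sigma$. Identity (2.9) holds for it, so $u_n$ is global and bounded in $L^\infty_tL^2$. In both cases $F_n$ is therefore bounded in $L^2_tH^2$, and $\|F_n-F_k\|_{H^1}\le C\|u_n-u_k\|_2$.

Inequality (2.8) holds for $u_n$ and its spatial translates. Gronwall's lemma then bounds $u_n$ in $L^\infty_tH^1$ and $S_n,p_n$ in $L^2_tH^1$.

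For $k\ge n$, (2.8) holds for $u_k$ and $u_n$ with the additional term
$$2\|(I-J_n)(S_n-F_n)\|_2\,\|\nabla(u_k-u_n)\|_2$$
on the right. Its time integral is $O(1/n)$. Hence $u_n$ is Cauchy in $C_tL^2$, and $S_n,p_n$ are Cauchy in $L^2(Q)$. By (2.3), $Du_n$ is Cauchy in $L^r_{loc}$. The limit is the required solution. ∎

## 3. A parabolic div–curl inequality

The next lemma replaces the Lipschitz truncation used in [4, 5]. The intrinsic scaling $\alpha=\lambda^{r-2}$ is borrowed from that method.

**Lemma 6.** *Let $1<s<r\le2$ and suppose $\partial_tu_n=\operatorname{div}(G_n+H_n)$ in $Q$. Assume that on compact subsets of $Q$:*

- *$u_n\to0$ and $H_n\to0$ in $L^s$;*
- *$\nabla u_n$ is bounded in $L^r$;*
- *$G_n\rightharpoonup0$ in $L^{r'}$.*

*If $(G_n,\nabla u_n)$ generates the Young measure $\nu$, then $\int G:E\,d\nu_{t,x}(G,E)\le0$ a.e.*

*Proof.* For $\alpha>0$ define $\mathcal MZ=\alpha\nabla y$, where $\partial_ty-\alpha\Delta y=\operatorname{div}Z$ and $y(0)=0$. The operator $\mathcal M$ is bounded on $L^s(Q)$. By rescaling time, the bound is independent of $\alpha$. For $Z\in L^2(Q)$, the energy identity gives
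$$\int_Q(Z+\mathcal MZ):\mathcal MZ\le0.\tag{3.1}$$

Fix $\chi\in C_c^\infty(Q)$. Then
$$(\partial_t-\alpha\Delta)(\chi u_n)=\operatorname{div}(\chi G_n-\alpha\chi\nabla u_n)+\operatorname{div}(\chi H_n-\alpha u_n\otimes\nabla\chi)+f_n,$$
where $f_n=u_n\partial_t\chi-(G_n+H_n)\nabla\chi\rightharpoonup0$ in $L^s$. By maximal regularity and Aubin–Lions, the gradient of the heat potential of $f_n$ tends to zero in $L^s_{loc}$. So, for fixed $\alpha$,
$$\alpha\chi\nabla u_n=\mathcal M(\chi G_n-\alpha\chi\nabla u_n)+o_n,\qquad o_n\to0\text{ in }L^s_{loc}.\tag{3.2}$$

Let $N(G,E)=|G|^{r'}+|E|^r$, $\lambda\ge1$ and $\alpha=\lambda^{r-2}$. Choose a continuous $\tau$ with $1_{\{N\le\lambda^r\}}\le\tau\le1_{\{N\le2\lambda^r\}}$. Split
$$\chi G_n=a_n+a_n',\qquad\alpha\chi\nabla u_n=b_n+b_n',$$
where $a_n,b_n$ are the left sides multiplied by $\tau(G_n,\nabla u_n)$. By (3.2),
$$h_n:=b_n-\mathcal M(a_n-b_n)=\mathcal M(a_n'-b_n')-b_n'+o_n.$$
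For $Z=a_n-b_n$, (3.1) reads $\int(a_n-h_n):(b_n-h_n)\le0$. Therefore
$$\int a_n:b_n\le\int h_n:(a_n+b_n)\le C\Big(\big\||a_n'|+|b_n'|\big\|_{L^s}+o(1)\Big)\big\||a_n|+|b_n|\big\|_{L^{s'}}.\tag{3.3}$$

With $z=N/\lambda^r$ we have $|G|+\alpha|E|\le\lambda^{r-1}(z^{1/r'}+z^{1/r})$. Since $s'>r'\ge r$,
$$\int(|a_n|+|b_n|)^{s'}\le C\lambda^{(r-1)s'-r}.$$
Since $s<r$, the functions $(|a_n'|+|b_n'|)^s$ are equi-integrable. Thus
$$\lim_n\int(|a_n'|+|b_n'|)^s\le C\lambda^{(r-1)s-r}\varepsilon(\lambda),\qquad \varepsilon(\lambda)=\int_{\operatorname{supp}\chi}\int_{\{N\ge\lambda^r\}}N\,d\nu .$$
The powers of $\lambda$ in (3.3) multiply to $\lambda^{r-2}=\alpha$. Dividing by $\alpha$ and letting $n\to\infty$ gives
$$\int_Q\chi^2\int\tau^2\,G:E\,d\nu\le C\varepsilon(\lambda)^{1/s}.$$
The function $N$ is $\nu$-integrable over $\operatorname{supp}\chi$, and $|G:E|\le N$. Let $\lambda\to\infty$. ∎

## 4. Proof of Theorem 1

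**Bounds.** Let $(v_n,p_n)$ be given by Lemma 5(b), with $\ell=1/n$ and datum $\eta_{1/n}*v_0$. By (2.9), (2.1) and (2.2):

- $v_n$ is bounded in $L^\infty_tL^2$;
- $\phi(\nabla v_n)$ is bounded in $L^1(Q)$;
- $S_n=S(p_n,Dv_n)$ is bounded in $L^2(Q)\cap L^{r'}(Q)$.

Apply the Gagliardo–Nirenberg inequality $\|g\|_{2a_0}^{2a_0}\le C\|g\|_2^{2r/d}\|\nabla g\|_r^r$ to $g=(|v_n|-1)_+$. The set $\{g>0\}$ has bounded measure, so $v_n$ is bounded in $L^{2a_0}(Q)$. Hence $F_n$ is bounded in $L^1(Q)\cap L^{a_0}(Q)$, and $a_0>1$. Write
$$p_n=p_{1,n}+p_{2,n},\qquad p_{1,n}=-\mathcal RF_n,\qquad p_{2,n}=\mathcal RS_n.$$
These two sequences are bounded in the spaces stated in the theorem.

**Limits.** Fix $1<s<\min(r,a_0)$ and let $Q_\varrho=(0,T)\times B_\varrho$. By the equation and Aubin–Lions, a subsequence satisfies $v_n\to v$ in $C_w([0,T];L^2)$ and in every $L^{2s}(Q_\varrho)$. Thus $F_n\to v\otimes v$ in $L^s(Q_\varrho)$.

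The kernel of $\mathcal R$ is $O(|x|^{-d})$, so
$$\|\mathcal R(1_{B_L^c}G)\|_{L^\infty(B_\varrho)}\le CL^{-d/a}\|G\|_a\qquad(L\ge2\varrho,\ 1<a<\infty).\tag{4.1}$$
It follows that $p_{1,n}\to p_1=-\mathcal R(v\otimes v)$ in $L^s(Q_\varrho)$. We may also assume $S_n\rightharpoonup\bar S$ and $p_{2,n}\rightharpoonup p_2=\mathcal R\bar S$ in $L^2\cap L^{r'}$. Then (1.1) holds with $p=p_1+p_2$ and with $\bar S$ in place of $S(p,Dv)$.

**A local variance inequality.** Let $(p_{2,n},\nabla v_n,S_n)$ generate a Young measure $\nu$, with variables $(\pi,E,\Sigma)$. It is carried by the set where $\operatorname{tr}E=0$ and $\Sigma=S(p_1+\pi,E^{sym})$. Apply Lemma 6 with
$$u_n=v_n-v,\qquad G_n=S_n-\bar S-(p_{2,n}-p_2)I,\qquad H_n=v\otimes v-F_n+(p_1-p_{1,n})I.$$
This gives $\int(\Sigma-\bar S):(E-\nabla v)\,d\nu\le0$. Integrating (2.4) against $\nu\otimes\nu$, we obtain a.e. in $Q$
$$\operatorname{Var}\Sigma+\frac c2\iint\Theta(E^{sym},\tilde E^{sym})\,d\nu\,d\nu\le\theta\operatorname{Var}\pi.\tag{4.2}$$

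**A global variance inequality.** We claim that
$$\int_Q\operatorname{Var}\pi\le\kappa^2\int_Q\operatorname{Var}\Sigma<\infty.\tag{4.3}$$
Finiteness follows from the $L^2(Q)$ bound on $S_n$. Let $\Pi_L$ be the radial projection onto $\{|\Sigma|\le L\}$. It is 1-Lipschitz and maps $\mathbb S_0$ into itself. Put
$$Z_{n,L}=1_{B_L}\Big(\Pi_LS_n-\int\Pi_L\Sigma\,d\nu\Big).$$
Then $\lim_n\|Z_{n,L}\|^2_{L^2(Q)}\le\int_Q\operatorname{Var}\Sigma$.

We have $\int_Q|S_n-\Pi_LS_n|^{3/2}\le CL^{-1/2}$. Together with (4.1) and weak lower semicontinuity, this gives
$$p_{2,n}-p_2=\mathcal RZ_{n,L}+e_{n,L},\qquad\lim_{L\to\infty}\sup_n\|e_{n,L}\|_{L^{3/2}(Q_\varrho)}=0.$$
For $K>0$, therefore,
$$\big\|\min(|p_{2,n}-p_2|,K)\big\|_{L^2(Q_\varrho)}\le\kappa\|Z_{n,L}\|_{L^2(Q)}+K^{1/4}\|e_{n,L}\|_{L^{3/2}(Q_\varrho)}^{3/4}.$$
Let $n\to\infty$, then $L\to\infty$, and then $K,\varrho\to\infty$. This proves (4.3).

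**Conclusion.** Since $\theta\kappa^2<1$, (4.2) and (4.3) force $\pi$ and $E^{sym}$ to be $\nu_{t,x}$-almost surely constant for a.e. $(t,x)$. Along a subsequence, $p_n\to p$ and $Dv_n\to Dv$ a.e. Hence $\bar S=S(p,Dv)$. The energy inequality follows from (2.9), weak lower semicontinuity and Fatou's lemma. ∎

## 5. Perturbations with concentrated pressure

In Sections 5 and 6, $d=3$ and $r,s$ are as in Theorem 2. By (A2) and (2.1),
$$|S(p+q,D)-S(p,D)|\le C\min\big(\langle D\rangle^{(r-2)/2}|q|,\ \langle D\rangle^{r-1}\big).$$
Take the geometric mean and use $r\le4/3$. This yields
$$|S(p+q,D+B)-S(p,D)|\le C\big(|B|+|q|^{1/2}\big).\tag{5.1}$$
So a pressure increment concentrated on a small set hardly changes the stress in $L^1$.

Convex integration usually makes the error positive definite by adding a multiple of the identity, which is absorbed in the pressure. Here that would create a stress error comparable to the error being removed. Instead we produce both $e\otimes e$ and $-e\otimes e$ with concentrated pressure, using jets and swirls respectively. The blocks are variants of Mikado flows [9] and intermittent jets [10, 6], and the temporal corrector goes back to [11].

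In this section, constants depend only on $s$, and all error tensors are symmetric. We use the identity
$$\Delta X=\operatorname{div}\mathcal LX,\qquad\mathcal LX:=2DX-(\operatorname{div}X)I.$$

**Lemma 7.** *Let $\Lambda\ge2$ and $b\in C_c^\infty(\mathbb R\times B_\Lambda)$ with $\|b\|_{C^5}\le\Lambda$. Let $|e|=1$, $\sigma=\pm1$, and let $\lambda\ge3$ be an integer. There are smooth $w,q,E$ supported in $\operatorname{supp}b$ such that $\operatorname{div}w=0$ and*
$$\partial_tw+\operatorname{div}(w\otimes w+qI+E)=\operatorname{div}(\sigma b^2e\otimes e).$$
*They satisfy $\|(w,q,E)\|_{C^2_{t,x}}\le(\Lambda\lambda)^C$. Moreover, with $\varepsilon=\Lambda^C\lambda^{-1/2}$, at every time and for every $\varrho>0$,*
$$\|w\|_2^2\le C\|b\|_2^2+\varepsilon,\qquad\|q\|_{L^1(B_\varrho)}\le C\log\lambda\,\big(\|b\|^2_{L^2(B_{\varrho+1})}+\varepsilon\big),$$
$$\|E\|_1+\|w\|_{W^{1,1}}+\|\nabla w\|_s+\int|q|^{1/2}\le\varepsilon .$$

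*Proof.* Choose coordinates with $e=e_3$. Write $x=(x',x_3)$ and $\nabla^\perp=(-\partial_2,\partial_1,0)$.

*Profiles.* Fix a nonzero smooth radial function $\varphi(x')$ supported in $\{\frac12<|x'|<1\}$. Put $\Phi_0=\varphi e_2$ if $\sigma=1$ and $\Phi_0=\varphi e_3$ if $\sigma=-1$. Let $U_0=\Delta\operatorname{curl}\Phi_0$.

If $\sigma=1$, then $U_0$ is parallel to $e$. Set $P_0=\alpha_0=0$ and $m_0=|U_0|^2$.

If $\sigma=-1$, then $U_0$ is azimuthal with radial modulus. Let $P_0,\alpha_0$ be the radial functions vanishing for $|x'|\ge1$ whose radial derivatives are $P_0'=|U_0|^2/|x'|$ and $\alpha_0'=|x'|P_0$. They are smooth. Set $m_0=P_0\le0$.

In both cases
$$U_0\otimes U_0+P_0I=m_0\,e\otimes e+\nabla^\perp\nabla^\perp\alpha_0.\tag{5.2}$$
Indeed, in the second case the radial and azimuthal entries of the last tensor are $\alpha_0'/|x'|=P_0$ and $\alpha_0''=P_0+|U_0|^2$. Normalize $\varphi$ so that $\int_{\mathbb R^2}m_0=\sigma$. Also fix $\psi_0\in C_c^\infty(0,1)$ with $\int\psi_0^2=1$.

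*Scales.* Set
$$\rho=\lambda^{-N},\quad\ell=\lambda^2\rho,\quad h=\lambda^{-3},\quad V=(\lambda\rho)^2\ell/h=\lambda^7\rho^3,\quad\mu=\lambda V^{-1/2}.$$
Since $s<6/5$, we can fix $N\ge6$, depending only on $s$, so that
$$\rho^{-1}V^{1/s-1/2}\le\lambda^{-1}.\tag{5.3}$$
Define functions of $x'$, extended with period $\lambda^{-1}$, by
$$(U,\Phi)=(\lambda\rho)^{-1}(U_0,\rho^3\Phi_0)(x'/\rho),\qquad(P,m,\alpha)=(\lambda\rho)^{-2}(P_0,m_0,\rho^2\alpha_0)(x'/\rho).$$
They still satisfy (5.2). Let $\psi$ be the $h$-periodic extension of $(h/\ell)^{1/2}\psi_0(\cdot/\ell)$, evaluated at $x_3-\mu t$.

Write $|\cdot|_a$ for the normalized $L^a$ norm on the torus of side $\lambda^{-1}$. The means of $m$ and $\psi^2$ are $\sigma$ and $1$. The product $\psi U$ has size $O(V^{-1/2})$ and is supported on a volume fraction $O(V)$. Summing over period cells gives, for periodic $X$,
$$\|X\|_{L^a(B_\Lambda)}\le\Lambda^C|X|_a,\qquad\int_{B_\varrho}b^2|X|\le|X|_1\Big(\int_{B_{\varrho+1}}b^2+\Lambda^C\lambda^{-1}\Big).\tag{5.4}$$

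Let $g$ and $k=k(x')$ be the mean-zero periodic solutions of
$$\Delta g=f:=(\psi^2-1)m,\qquad\Delta k=m-\sigma.$$
For $1\le a\le2$ we have $|f|_a+\rho|\nabla f|_a\le CV^{1/a-1}$. The periodic Green function satisfies $|\nabla^j\mathcal G(x)|\le C_j|x|^{-1-j}$ on the centered cell. Therefore
$$|g|_1+|\nabla g|_1+|k|_1+|\nabla k|_1\le C\lambda^{-1}.\tag{5.5}$$

*The perturbation.* Define $w=w_1+w_2$ and $q$ by
$$w_1=\Delta\operatorname{curl}(b\psi\Phi),\qquad w_2=-\mu^{-1}\operatorname{curl}\operatorname{curl}(b^2g\,e),\qquad q=b^2(\psi^2P-\partial_3^2g).$$
In $w_1$, each derivative falling on $b\psi$ rather than on $\Phi$ gains the factor $\rho/\ell=\lambda^{-2}$. For $w_2$, use the Calderón–Zygmund estimates for $g$, together with $\mu^{-1}|f|_2\le C\lambda^{-1}$ and $\mu^{-1}|\nabla f|_s\le C\lambda^{-2}$. With (5.3) and (5.4), we get
$$\|w-b\psi U\|_2+\|w\|_{W^{1,s}}\le\Lambda^C\lambda^{-1}.\tag{5.6}$$
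This and (5.4) prove the integral bounds on $w$.

*The equation.* Write $\simeq$ for equality up to a smooth symmetric tensor supported in $\operatorname{supp}b$ with $L^1$ norm at most $\Lambda^C\lambda^{-1}$ at every time. First,
$$\partial_tw_1=\operatorname{div}\Xi_1,\qquad\Xi_1=\mathcal L\operatorname{curl}\big(\partial_t(b\psi)\Phi\big)\simeq0,$$
because $\mu(\rho/\ell)V^{1/2}=\lambda^{-1}$.

Next put $X=(\partial_3b^2+\mu^{-1}\partial_tb^2)g\,e$. Since $\partial_tg=-\mu\partial_3g$, we have $\partial_tw_2=\operatorname{div}\Xi_2$, where
$$\Xi_2=\partial_3^2(b^2g)I-\Delta(b^2g)\,e\otimes e+\mathcal LX-(\operatorname{div}X)I.$$
By (5.5), $\Xi_2\simeq b^2\partial_3^2g\,I-b^2f\,e\otimes e$. Using (5.2) and (5.6), we find
$$\Xi_1+\Xi_2+w\otimes w+qI\simeq\sigma b^2e\otimes e+b^2\psi^2\nabla^\perp\nabla^\perp\alpha+b^2\Delta k\,e\otimes e.$$
The second term on the right is $\simeq\nabla^\perp\nabla^\perp(b^2\psi^2\alpha)$, which is divergence-free. Put $H=b^2k$, and let primes denote horizontal operators. By (5.5), the third term is
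$$\simeq\Delta'H\,e\otimes e-e\otimes\nabla'\partial_3H-\nabla'\partial_3H\otimes e+\partial_3^2H\,(I-e\otimes e),$$
which is also divergence-free. Collecting the discarded tensors defines $E$. The $C^2$ bound follows from these formulas, since all scales are fixed powers of $\lambda$.

*The pressure.* Let $q_0=\psi^2P-\partial_3^2g$. The operator $\partial_3^2\Delta^{-1}$ has norm $O(1/(a-1))$ on $L^a$ for $1<a\le2$. Taking $a=1+1/\log\lambda$ gives
$$|q_0|_1\le C+C\log\lambda\;V^{1/a-1}\le C\log\lambda.$$
With (5.4), this proves the $L^1$ bound on $q$.

The functions $P$ and $m$ are supported within distance $\rho$ of the lines $\{x'\in\lambda^{-1}\mathbb Z^2\}$. Let $\mathcal T$ be the $2\lambda^{-2}$-neighborhood of these lines. Its volume fraction is $O(\lambda^{-2})$.

Write $\psi^2-1=\partial_3\Psi$ with $\Psi$ periodic and $|\Psi|\le h$. Off $\mathcal T$ we have $q_0=-\partial_3^3\mathcal G*(\Psi m)$, and only distances at least $\lambda^{-2}$ contribute. Hence $|1_{\mathcal T^c}q_0|_1\le C\lambda^2h=C\lambda^{-1}$. Cauchy–Schwarz on $\mathcal T$ and on its complement gives
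$$\big||q_0|^{1/2}\big|_1\le C\lambda^{-1}(\log\lambda)^{1/2}+C\lambda^{-1/2}\le C\lambda^{-1/2}.$$
Now (5.4) finishes the proof. ∎

We also need an antidivergence for mollification errors. The decaying solution of $\Delta k_\ell=\delta_0-\eta_\ell$ is supported in $\bar B_\ell$, because $\eta_\ell$ is radial. Put $\mathcal B_\ell f=\mathcal L(k_\ell*f)$. By Plancherel's theorem, for $\ell\le1$,
$$\operatorname{div}\mathcal B_\ell f=f-\eta_\ell*f,\qquad\|\mathcal B_\ell f\|_2\le C\min\big(\ell\|f\|_2,\|f\|_{H^{-1}}\big).\tag{5.7}$$
For a tensor field define
$$[R]=\sup_t\|\operatorname{div}R(t)\|_2+\|R\|_{C^{1/2}_tL^2_x}.$$

**Lemma 8.** *There is $K$ with the following property. Let $M\ge K$, and let $R$ be symmetric, compactly supported in $\mathbb R\times B_M$, with $[R]\le M$. Then there are smooth $w,q$ and a tensor $E$, all supported within distance $1/M$ of $\operatorname{supp}R$, such that $\operatorname{div}w=0$ and*
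$$\partial_tw+\operatorname{div}(w\otimes w+qI+E)=\operatorname{div}R.$$
*At every time and for every $\varrho>0$,*
$$\|w\|_2^2\le K(\|R\|_1+M^{-1}),\qquad\|q\|_{L^1(B_\varrho)}\le K\log M\,\big(\|R\|_{L^1(B_{\varrho+2})}+M^{-1}\big),\tag{5.8}$$
$$\|E\|_1+\|w\|_{W^{1,1}}+\|\nabla w\|_s+\int|q|^{1/2}\le M^{-3}.\tag{5.9}$$
*Moreover, $\|(w,q)\|_{C^2_{t,x}}+[E]\le M^K$.*

*Proof.* Let $\tilde R$ be the mollification of $R$ in space and time at scale $\ell=M^{-14}$. Then $\operatorname{div}R=\operatorname{div}(\tilde R+E_0)$, where
$$E_0=\mathcal B_\ell\operatorname{div}R+\eta_\ell*R-\tilde R.$$
By (5.7) and the Hölder bound in time, $[E_0]\le CM$ and
$$\|E_0\|_1+\|\eta_\ell*R-\tilde R\|_1\le CM^{5/2}\ell^{1/2}\le M^{-4}.$$

Fix unit vectors $\xi_1,\dots,\xi_6$ such that the $\xi_i\otimes\xi_i$ form a basis of $\mathbb S$. Write $\tilde R=\sum a_i\,\xi_i\otimes\xi_i$. Take a smooth $\beta$ with $0\le\beta(y)\le\sqrt{y_+}$, equal to $0$ for $y\le\frac12$ and to $\sqrt y$ for $y\ge1$. The functions $b_{i,\pm}=\ell^{1/2}\beta(\pm a_i/\ell)$ satisfy
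$$b_{i,\pm}^2\le|a_i|,\qquad|a_i-b_{i,+}^2+b_{i,-}^2|\le\ell,\qquad\|b_{i,\pm}\|_{C^5}\le M^C.$$

Apply Lemma 7 to the twelve triples $(b_{i,\pm},\xi_i,\pm1)$, with $\Lambda=M^C$ and $\lambda_j=\lceil M\rceil^{L^j}$ for $j=1,\dots,12$. Call the results $(w_j,q_j,E_j)$. For a sufficiently large fixed integer $L$, each $\varepsilon_j$ is at most $M^{-4}$, and for $i<j$,
$$\|w_i\otimes w_j\|_1\le(\Lambda\lambda_i)^C\Lambda^C\lambda_j^{-1/2}\le M^{-4}.$$
Set $w=\sum w_j$, $q=\sum q_j$ and
$$E=\sum_{j=0}^{12}E_j+\sum_i(a_i-b_{i,+}^2+b_{i,-}^2)\,\xi_i\otimes\xi_i-\sum_{i\ne j}w_i\otimes w_j.$$
All the assertions follow, since each $\lambda_j$ is bounded by a fixed power of $M$. ∎

## 6. Proof of Theorem 2

We may assume $v_0\ne0$. We work on $J=(0,T+1)$ and restrict to $[0,T]$ at the end. We say that $(v,p)$, with $\operatorname{div}v=0$, has *error* $R$ if
$$\partial_tv+\operatorname{div}\big(v\otimes v+pI-S(p,Dv)+R\big)=0.\tag{6.1}$$

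### Step 1: a Stokes flow with the right initial momentum flux

Put $F(t)=\zeta(t)\,e^{t^{1/4}\Delta}(v_0\otimes v_0)$, where $0\le\zeta\le1$ is smooth and $\zeta(0)=1$. Then
$$F\in C(\bar J;L^1),\qquad F(0)=v_0\otimes v_0,\qquad\|F(t)\|_1\le\|v_0\|_2^2.$$
Also $\|F(t)\|_{H^2}=O(t^{-7/16})$, so $F\in L^2(J;H^2)$. The map $F:J\to H^1$ is locally Lipschitz. Choose the support of $\zeta$ so short that $\int_J\|\operatorname{div}F\|_2\le\|v_0\|_2$.

Apply Lemma 5(a) with the data $\eta_{1/n}*v_0$. By (2.8) and (2.3), the solutions converge to a solution $(u,\pi)$ of (2.7). It satisfies $u\in C(\bar J;L^2)$, $u(0)=v_0$, and $\pi,\Sigma\in L^2(J\times\mathbb R^3)$, where $\Sigma=S(\pi,Du)$. By (2.9) and (2.2),
$$\sup_t\|u\|_2\le2\|v_0\|_2,\qquad\iint\phi(\nabla u)\le C\|v_0\|_2^2.\tag{6.2}$$

We claim that on every compact interval $J'\subset J$,
$$u\in\operatorname{Lip}(J';L^2)\cap C(J';W^{1,r}_{loc}),\qquad\pi,\Sigma\in C^{1/2}(J';L^2).\tag{6.3}$$
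We estimate the approximations uniformly and omit their index. Fix $\tau>0$. For $t\ge\tau$ put $z=u(t+h)-u(t)$ and $y=\|z\|_2^2$. Let $\mathcal E$ be the quantity of Section 2 for the times $t+h$ and $t$. By (2.8),
$$y'+c\,\mathcal E\le y+Ch^2.$$
The equation also gives
$$y(t)=-\int_t^{t+h}\big[(\Sigma(t'),Dz(t))+(\operatorname{div}F(t'),z(t))\big]\,dt'.$$
By (2.1), for any three matrices,
$$|S(p,D_1)|^2(1+|D_2|+|D_3|)^{2-r}\le C\big(\phi(D_1)+\phi(D_2)+\phi(D_3)\big).$$
Cauchy–Schwarz and Young's inequality now yield $y\le Ch(g_h\mathcal E)^{1/2}+Ch^2$. Here
$$g_h(t)=G(t)+G(t+h)+\frac1h\int_t^{t+h}G,\qquad G=\int\phi(Du)\,dx,$$
so $g_h$ is bounded in $L^1$. Consequently,
$$\big((t-\tau)^2y\big)'+c(t-\tau)^2\mathcal E\le C(t-\tau)y+Ch^2\le\frac c2(t-\tau)^2\mathcal E+Ch^2(1+g_h).$$
Taking $\tau<\min J'$ gives $\sup_{J'}y+\int_{J'}\mathcal E\le Ch^2$.

In the limit, $u$ is Lipschitz with values in $L^2$, and $\pi,\Sigma\in H^1(J';L^2)$. By (2.3), $Du\in W^{1,r}(J';L^r_{loc})$. The local Korn inequality completes the proof of (6.3).

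### Step 2: smoothing with an integrable error

We use a Meyers–Serrin construction. Let $A=\operatorname{curl}(-\Delta)^{-1}u$, so that $u=\operatorname{curl}A$. Locally in $J$, the field $A$ is Lipschitz with values in $L^6$. Moreover,
$$\partial_tA=\operatorname{curl}(-\Delta)^{-1}\operatorname{div}(\Sigma-F)$$
is locally $C^{1/2}$ with values in $L^2$.

Take a locally finite partition of unity $\chi_j\in C_c^\infty(J\times\mathbb R^3)$, and put $u_j=\operatorname{curl}(\chi_jA)$. Then $u=\sum u_j$, with $u_j\in\operatorname{Lip}_tL^2\cap C_tW^{1,r}$ and $\partial_tu_j\in C^{1/2}_tH^{-1}$. For $\ell_j\le1$ define the locally finite sums
$$v^0=\sum\eta_{\ell_j}*u_j,\qquad p^0=\sum\eta_{\ell_j}*(\chi_j\pi),\qquad Y=\sum\mathcal B_{\ell_j}\partial_tu_j.$$
By (5.7), $\partial_t(u-v^0)=\operatorname{div}Y$. Thus $(v^0,p^0)$ has error
$$R^0=F-v^0\otimes v^0+(\pi-p^0)I+S(p^0,Dv^0)-\Sigma+Y.$$

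Given $\delta>0$, choose $\ell_j$ so that at all times
$$\|\eta_{\ell_j}*u_j-u_j\|_{L^2\cap W^{1,1}\cap W^{1,r}}+\|\eta_{\ell_j}*(\chi_j\pi)-\chi_j\pi\|_1+\|\mathcal B_{\ell_j}\partial_tu_j\|_1\le2^{-j}\delta.$$
Each of these functions is continuous in time in the indicated norm and vanishes near $t=0$. Since $S$ is Lipschitz, for small $\delta$ we obtain
$$v^0\in C([0,T];L^2),\quad v^0(0)=v_0,\quad R^0\in C([0,T];L^1),\quad R^0(0)=0,\quad\|R^0\|_1\le C\|v_0\|_2^2.\tag{6.4}$$

For a compact cylinder $\mathcal K\subset J\times\mathbb R^3$, let
$$\mathcal N_{\mathcal K}(v,p)=\|v\|_{L^\infty_tC^2_x(\mathcal K)}+\|p\|_{L^\infty_tC^1_x(\mathcal K)}+\|(v,\nabla v,p)\|_{C^{1/2}_tC^0_x(\mathcal K)}.$$
By (6.3), $\mathcal N_{\mathcal K}(v^0,p^0)$ is finite, and $R^0$ is locally in $C^{1/2}_tL^2_x$. Since $\partial_tv^0$ is continuous, (6.1) shows that $\operatorname{div}R^0$ is locally bounded. Hence $[\chi R^0]<\infty$ for every $\chi\in C_c^\infty(J\times\mathbb R^3)$.

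### Step 3: decomposition of the error

Put $\zeta_0=0$. By (6.4), there are $\zeta_k\in C_c^\infty(J\times\mathbb R^3;[0,1])$ with
$$\sup_{t\le T}\|(1-\zeta_k)R^0\|_1\le4^{-k}\|v_0\|_2^2\qquad(k\ge1).$$
We choose them so that $\zeta_k=1$ on any given compact subset of $(0,T]\times\mathbb R^3$ for all large $k$. The tensors $R_k=(\zeta_k-\zeta_{k-1})R^0$ satisfy
$$\sum_kR_k=R^0\ \text{ on }[0,T],\qquad\sum_k\sup_{t\le T}\|R_k\|_1^{1/2}\le C\|v_0\|_2.\tag{6.5}$$
Only finitely many $R_k$ are nonzero on each compact subset of $(0,T]\times\mathbb R^3$.

Choose increasing compact cylinders $\mathcal K_k\subset J\times\mathbb R^3$ whose interiors contain $\operatorname{supp}R_k$. Take $M_1$ large and put $M_{k+1}=M_k^{K+4}$.

We may delay each $R_k$ by inserting finitely many zero terms before it, repeating the preceding cylinder. Since $M_k\to\infty$, we may therefore assume that for all $k$:

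- $\mathcal K_k\subset J\times B_{M_k}$, and $\mathcal K_k$ contains the $3/M_k$-neighborhood of $\operatorname{supp}R_k$;
- $[R_k]\le M_k/2$ and $\mathcal N_{\mathcal K_k}(v^0,p^0)\le M_k/2$.

### Step 4: iteration

Start with $E_0=0$. We construct $(v^k,p^k)$ with error $E_k+R^0-\sum_{j\le k}R_j$ such that
$$\sup_t\|E_k\|_1\le M_k^{-1},\qquad[E_k]\le M_{k+1}/2,\qquad\mathcal N_{\mathcal K_{k+1}}(v^k,p^k)\le M_{k+1}.\tag{6.6}$$
The last two bounds hold for $k=0$.

At step $k\ge1$, apply Lemma 8 to $E_{k-1}+R_k$ with $M=M_k$. Call the result $(w_k,q_k,E)$. Put
$$v^k=v^{k-1}+w_k,\qquad p^k=p^{k-1}+q_k,\qquad S^k=S(p^k,Dv^k),$$
$$E_k=E-v^{k-1}\otimes w_k-w_k\otimes v^{k-1}+S^k-S^{k-1}.$$
Then (6.1) holds with the stated error. Step $j$ enlarges supports by at most $1/M_j$, and $\sum_{i\ge j}M_i^{-1}\le2/M_j$. So $w_k,q_k,E_k$ are supported in the interior of $\mathcal K_k$.

By (5.1) and (5.9),
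$$\|S^k-S^{k-1}\|_1\le CM_k^{-3},\qquad\|v^{k-1}\otimes w_k\|_1\le M_k^{-2}.\tag{6.7}$$
This gives the first bound in (6.6). The Lipschitz continuity of $S$ and the last assertion of Lemma 8 give
$$[E_k]\le CM_k^{K+3},\qquad\mathcal N_{\mathcal K_{k+1}}(v^k,p^k)\le\tfrac12M_{k+1}+C\sum_{j\le k}M_j^K.$$
For large $M_1$ this closes the induction.

### Step 5: convergence

By (5.8), (6.5) and (6.6),
$$\sum_k\sup_{t\le T}\|w_k\|_2\le C\|v_0\|_2+CM_1^{-1/2}.$$
So $v^k\to v$ in $C([0,T];L^2)$, and $v(0)=v_0$. By (5.9), $\sum\nabla w_k$ converges in $C_t(L^1\cap L^s)$, with norm at most $2M_1^{-3}$. Choosing $\delta$ small and $M_1$ large, we deduce (1.2) from (6.2). Then (1.2) and (2.1) give $S(p,Dv)\in L^2(Q)$.

Fix $\tau,\varrho>0$. For large $k$, the tensor $R_k$ vanishes on $[\tau,T]\times B_{\varrho+2}$. Thus (5.8) gives
$$\sup_{\tau\le t\le T}\|q_k\|_{L^1(B_\varrho)}\le\frac{2K\log M_k}{M_{k-1}}=2K(K+4)\frac{\log M_{k-1}}{M_{k-1}}.$$
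The right side is summable. Hence $p^k\to p$ in $C((0,T];L^1_{loc})$.

Since $S$ is Lipschitz, $S^k\to S(p,Dv)$ locally in $L^1$. By (6.7), the difference tends to zero in $L^\infty(0,T;L^1)$. The errors tend to zero in the same space. So (1.1) holds in $\mathcal D'(Q)$.

Finally, at each positive time, $p^k$ and all tensors in (6.1) belong to $L^1+L^2$. Taking the divergence of (6.1) and then the Fourier transform gives
$$p^k=\mathcal R\Big(S^k-v^k\otimes v^k-E_k-R^0+\sum_{j\le k}R_j\Big).$$
The operator $\mathcal R$ is continuous from $L^1+L^2$ to distributions. Therefore $p=\mathcal R(S(p,Dv)-v\otimes v)$. ∎

## 7. Proof of Proposition 3

If $\pi=n\cdot\dot Sn$, then $|\pi|\le\kappa|\dot S|$. For $\gamma_0<\gamma_*$, inequality (2.5) therefore gives
$$2m\,\dot S:B\ge(1-\theta\kappa^2)|\dot S|^2+c\,\omega|B|^2>0.$$

For the converse, let $\kappa=\sqrt{1-1/d}$. The matrices
$$B=(e_1\otimes e_2+e_2\otimes e_1)/\sqrt2,\qquad H=(e_2\otimes e_2-I/d)/\kappa$$
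are orthonormal in $\mathbb S_0$. Choose $C_1<c_1<c_2<C_2$ and $\beta<\gamma_0$ such that
$$\frac{2\sqrt{c_1c_2}}{c_1+c_2}<\kappa\beta<1.$$
Put
$$x=\frac{2c_1c_2}{c_1+c_2},\qquad y=\sqrt{c_1c_2-x^2},\qquad b=\beta\,\frac{xH-yB}{\sqrt{c_1c_2}}.$$
Let $A$ act as $\begin{pmatrix}x&y\\y&c_1+c_2-x\end{pmatrix}$ on $\operatorname{span}(B,H)$, and as $c_1$ on its orthogonal complement. Its eigenvalues are $c_1$ and $c_2$, and $|b|=\beta$.

For $\dot S=AB+b\pi$, the condition $\pi=e_2\cdot\dot Se_2$ gives $\pi=\kappa y/(1-\kappa\,b:H)$. Hence
$$\dot S:B=\frac{x-\kappa\beta\sqrt{c_1c_2}}{1-\kappa\,b:H}<0.\tag{7.1}$$

It remains to realize $(A,b)$ as derivatives of an admissible stress. Choose $C_1/(r-1)<c<C_2$. Let $0\le\zeta\le1$ be a logarithmic cutoff, equal to one near zero and supported in $[0,\varepsilon]$, with $|z\zeta'(z)|+|z^2\zeta''(z)|\le\varepsilon$. Define
$$W(D)=\frac cr\langle D\rangle^r+\frac12\zeta(|D|)\,(AD-cD):D.$$
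The Hessian of the first term has its eigenvalues in $c\langle D\rangle^{r-2}[r-1,1]$. For $|D|\le\varepsilon$ we have $W''=(1-\zeta)c+\zeta A+O(\varepsilon)$. So $W'$ satisfies (A1) with a strict margin when $\varepsilon$ is small.

Let $D_0$ be a small nonzero multiple of $B$ with $W''(D_0)=A$. Take $\chi\in C_c^\infty(\mathbb S_0\setminus\{0\};[0,1])$ equal to one near $D_0$, and put
$$G(D)=\varepsilon_1\chi(D)\sin\big(b:(D-D_0)/\varepsilon_1\big).$$
Then $G'(D_0)=b$, and $|G'|\le\gamma_0\langle D\rangle^{(r-2)/2}$ provided $\varepsilon_1$ is small and $\chi$ is supported sufficiently near the origin. For small $\varepsilon_2$, the stress
$$S(p,D)=W'(D)+\varepsilon_2\sin(p/\varepsilon_2)\,G'(D)$$
satisfies all the hypotheses. Its derivatives at $(0,D_0)$ are $A$ and $b$, so by (7.1) it is not elliptic.

Linearize (1.1) at the Couette flow $v=\text{const}\cdot x_2e_1$, $p=0$, with $Dv=D_0$. For perturbations $\big(f(t,x_2)e_1,\ \pi\,\partial_2f/\sqrt2\big)$, the linearized system reduces to
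$$\partial_tf=\tfrac12(\dot S:B)\,\partial_2^2f.$$
By (7.1), this is the backward heat equation. ∎
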